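\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Proof of the Uniqueness of Single Peak Solutions for Coupled
Gross-Pitaevskii Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeng and Zhou proved that two singularly perturbed, coupled Gross-Pitaevskii
equations have at most one single peak solution concentrating at a common
power-like minimum of the potentials. We give a short proof of this theorem,
under the same hypotheses, without Pohozaev identities or degree theory. Each
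solution is rescaled about its own maximum point, and one comparison lemma is
applied twice: to a solution and its reflection, and then to two solutions. For
ring-shaped potentials, the same lemma gives cylindrical symmetry and uniqueness
up to rotations for all single peak solutions with the standard profile, whether
or not they are ground states.
\end{abstract}

\noindent{\it Keywords:} Gross-Pitaevskii systems; single peak solutions; local
uniqueness; maximum principle.

\smallskip
\noindent{\it MSC(2020):} 35J47, 35B25, 35A02.

\section{Introduction}

This note concerns positive solutions, for small $\eps>0$, of the system
\begin{equation}\label{sys}
\begin{cases}
-\eps^2\Delta u_1+V_1(x)u_1=a_1u_1^3+\beta u_2^2u_1\\
-\eps^2\Delta u_2+V_2(x)u_2=a_2u_2^3+\beta u_1^2u_2
\end{cases}
\quad\text{in }\R^N,\quad 1\le N\le3,
\end{equation}
which describes standing waves of a two-component Bose-Einstein condensate in the
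traps $V_1,V_2$. Solutions are taken in the energy space, that is,
$u_i\in H^1(\R^N)$ and $\int V_iu_i^2<\infty$.

Rescaling \eqref{sys} at a point where $V_1=V_2=\mu>0$ leads to the same system
with $\eps=1$ and $V_i\equiv\mu$. For $\beta>\max\{a_1,a_2\}$, this limit system
has the solution
\begin{equation}\label{W}
W=(w_1,w_2),\qquad w_i(x)=\sqrt{\gamma_i\mu}\,w(\sqrt\mu\,x),\qquad
\gamma_i=\frac{\beta-a_{3-i}}{\beta^2-a_1a_2};
\end{equation}
see \cite{Si,WY}. It is understood in \eqref{W} that $\gamma_i>0$, which is
automatic when $a_1,a_2>0$. The function $w\in H^1(\R^N)$ is the positive radial
solution of $-\Delta w+w=w^3$. Apart from textbook elliptic theory, we use only
the following classical facts about it.
\begin{itemize}
\item[$(w_1)$] $w'(r)<0$ for $r>0$, and $w,w'=O(e^{-r})$ as $r\to\infty$
\cite{GNN}. By the equation, $w''=O(e^{-r})$ as well.
\item[$(w_2)$] The kernel of $-\Delta+1-3w^2$ in $H^2(\R^N)$ is spanned by
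$\partial_1w,\dots,\partial_Nw$ \cite{We,Kw}; see also \cite{CGNT}.
\end{itemize}

Concentrating solutions of \eqref{sys} have been constructed for various ranges
of $\beta$ in \cite{LW,MPS,IT,WS}. We adopt the terminology of Zeng and Zhou
\cite{ZZ}.

\begin{defn}
Solutions $u_\eps=(u_{1\eps},u_{2\eps})$ of \eqref{sys} with positive components
are \emph{positive single peak solutions concentrating at $z$} if the sum
$u_{1\eps}+u_{2\eps}$ attains its maximum at exactly one point $x_\eps$, called
the \emph{peak}, and if, as $\eps\to0^+$, the peak tends to $z$ and the sum tends
to zero uniformly outside each neighborhood of $z$.
\end{defn}

The standing hypothesis on the potentials is
\begin{itemize}
\item[$(V)$] $V_i\in C^\alpha(\R^N)$, $\inf V_i>0$ and $V_i(z)=\mu$ for $i=1,2$,
where $z\in\R^N$ and $\mu>0$.
\end{itemize}
Our purpose is to give a simple proof of the following result, which is
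\cite[Theorem 1.1]{ZZ}.

\begin{thm}[Zeng and Zhou]\label{main}
Assume $(V)$ and $\beta>\max\{a_1,a_2\}$. Suppose that, for $x$ near $0$,
$i=1,2$ and $1\le j\le N$,
\begin{equation}\label{hyp}
\begin{split}
V_i(z+x)&=\mu+m_i|x|^{p_i}+o(|x|^{p_i}),\\
\partial_jV_i(z+x)&=m_ip_i|x|^{p_i-2}x_j+O(|x|^{q_i}),
\end{split}
\end{equation}
where $m_i>0$, $p_i>1$ and $q_i>p_i-1$. Let $u_\eps$ and $v_\eps$ be positive
single peak solutions of \eqref{sys} concentrating at $z$, with peaks $x_\eps$
and $y_\eps$, such that
\begin{equation}\label{conv}
u_\eps(x_\eps+\eps\,\cdot)\to W\quad\text{and}\quad
v_\eps(y_\eps+\eps\,\cdot)\to W\quad\text{in }H^1(\R^N)\times H^1(\R^N).
\end{equation}
Then $u_\eps\equiv v_\eps$ for all sufficiently small $\eps$.
\end{thm}

Results of this type are usually proved by counting degrees, as in
\cite{CH,DFGX}, or by Pohozaev identities, as in \cite{Gr,CLL,DLY,GLW} and, for
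systems, \cite{GLWZ,HLLW}. The proof in \cite{ZZ} is of the second kind. It
rescales both solutions about the same point, so that their normalized difference
tends to a translation mode $b\cdot\nabla W$. To show that $b=0$, it subtracts two
local Pohozaev identities. Along the way it needs exponential decay of the
solutions and of their gradients, the location estimate $|x_\eps-z|=o(\eps)$, a
comparison between the two components of the difference, and a sphere on which
the boundary terms are controlled \cite[Lemmas 2.1--2.4]{ZZ}.

None of these ingredients is needed here. We rescale each solution about
\emph{its own} peak. A translation mode would move the peak, so it cannot occur.
In exchange, the two rescaled equations have different potentials. Since $|x|^p$
is convex, their difference is, to leading order, monotone in the direction
joining the peaks, and a monotone difference violates the solvability condition
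for the linearized equation. This is the content of Lemma \ref{key}. Applied to a
solution and its reflection it gives $|x_\eps-z|=O(\eps)$, and applied to
$u_\eps$ and $v_\eps$ it leads to $u_\eps\equiv v_\eps$.

The individual tools are well known. Passing to the limit in a normalized
difference is common to \cite{Gr,CLL,ZZ}, and the solvability condition underlies
the reduction method of Floer and Weinstein \cite{FW}. Comparing a spike with its
mirror image is a familiar way to prove its symmetry or to locate it, and so is
the use of the vanishing gradient at the peak; see Lin and Takagi \cite{LT} and
Lin and Wei \cite{LW2}. What we add is the observation that one such comparison,
with unequal potentials, proves the whole theorem.

The argument also applies to ring-shaped potentials.

\begin{thm}\label{ring}
Let $N=2$ or $3$ and $\beta>\max\{a_1,a_2\}$, and let $V_i=V_i(|x|)$ satisfy
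$(V)$ with $|z|=A>0$. Let $u_\eps$ and $v_\eps$ be positive single peak solutions
of \eqref{sys} which concentrate at points of the sphere $\{|x|=A\}$ and satisfy
\eqref{conv}. Then the following hold for all sufficiently small $\eps$.
\begin{itemize}
\item[\rm(i)] $u_\eps\circ T=u_\eps$ for every $T\in O(N)$ that fixes $x_\eps$.
\item[\rm(ii)] If, for some $m_i>0$ and $p_i>1$,
\begin{equation}\label{hypring}
V_i'(A+s)=m_ip_i|s|^{p_i-2}s+o(|s|^{p_i-1})\quad\text{as }s\to0,\quad i=1,2,
\end{equation}
then $v_\eps=u_\eps\circ T_\eps$ for some $T_\eps\in O(N)$.
\end{itemize}
\end{thm}

\begin{rem}
For ground states, which satisfy \eqref{conv} by \cite[Theorem 1.2]{ZZ}, these
are the conclusions of \cite[Theorem 1.3]{ZZ}. (We read the condition on the
remainder exponent there as $\tau_i>p_i-1$, which is what its proof uses; the
inequality is printed the other way.) That proof relies on minimality, the
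Borsuk-Ulam theorem and unique continuation, and \cite{ZZ} leaves the case of
general single peak solutions open. For a single magnetic equation with the
potential $(|x|^2-1)^2$, a related result was proved by Pohozaev identities in
\cite{GLLP}.
\end{rem}

Section 2 contains the comparison lemma, followed in Subsection 2.1 by the proof
of Theorem \ref{main}. Theorem \ref{ring} is proved in Section 3. The Appendix
derives the non-degeneracy of $W$ from $(w_2)$.

\section{Uniqueness of single peak solutions for power-like potentials}

We write \eqref{sys} as $-\eps^2\Delta u+Vu=f(u)$, where
\[
V=\diag(V_1,V_2),\qquad
f(u)=(a_1u_1^3+\beta u_2^2u_1,\ a_2u_2^3+\beta u_1^2u_2).
\]
Its solutions are of class $C^2$ by elliptic regularity. The linearized operator
$L=-\Delta+\mu-f'(W)$ is symmetric and annihilates each $\partial_jW$. We use the
non-degeneracy of $W$ in the following form, proved in the Appendix:
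\begin{equation}\label{nondeg}
\phi\in L^2(\R^N;\R^2),\quad L\phi=0,\quad\nabla(\phi_1+\phi_2)(0)=0
\quad\Longrightarrow\quad\phi=0.
\end{equation}

From now on $\eps$ runs through a sequence tending to $0$. We mostly omit it from
the notation, and $C$ denotes constants independent of $\eps$. Define $\kappa$,
$\sigma>0$ and $\rho$ by
\[
\kappa=\min_i\inf V_i\le\mu,\qquad \sigma^2+2\sigma=\kappa/4,\qquad
\rho=\eps^{-1/2}.
\]
Then $\sigma<\sqrt\mu$, and $e^{-\sigma\rho}$ tends to zero faster than every
power of $\eps$. We write $\|\cdot\|_r$ for the supremum norm on the ball
$B_r=\{|x|\le r\}$.

Let $P$ be continuous diagonal matrix functions with $P\ge\kappa I$ in $\R^N$ and
$\|P-\mu I\|_{3\rho}\to0$. We call $(U,P)$ a \emph{centered sequence} if the
$U=(U_1,U_2)\in C^2$ have positive components and
\begin{equation}\label{centered}
-\Delta U+PU=f(U)\ \text{ in }\R^N,\qquad U\to W\ \text{ in }H^1,\qquad
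\nabla(U_1+U_2)(0)=0.
\end{equation}
The basic example is $U=u_\eps(x_\eps+\eps\,\cdot)$, $P=V(x_\eps+\eps\,\cdot)$.

For a centered sequence, the weak maximum principle gives
$0<U_i\le(-\Delta+\kappa)^{-1}|f(U)|$. Since $H^1\subset L^6$, the functions
$|f(U)|$ converge in $L^2$, so the right-hand side converges in
$H^2(\R^N)\subset C_0(\R^N)$. This gives the first two of the properties
\begin{equation}\label{basic}
|U|\le C,\qquad \lim_{|x|\to\infty}U(x)=0\ \text{ uniformly in }\eps,\qquad
\|\nabla U\|_{2\rho}\le C.
\end{equation}
The third is the interior gradient estimate, as $U$ and $\Delta U$ are bounded in
$B_{3\rho}$. In particular, $U\to W$ locally uniformly.

If $(\tilde U,\tilde P)$ is a second centered sequence, then $d=U-\tilde U$ solves
\begin{equation}\label{diff}
-\Delta d+Pd=f(U)-f(\tilde U)-(P-\tilde P)\tilde U.
\end{equation}
Since $f'(0)=0$, for every large fixed $R$ we have
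$|f(U)-f(\tilde U)|\le\frac\kappa2|d|$ outside $B_R$. Kato's inequality
$|d|\,\Delta|d|\ge d\cdot\Delta d$, which is elementary where $d\ne0$, therefore
gives
\begin{equation}\label{kato}
-\Delta|d|+\tfrac\kappa2|d|\le C|P-\tilde P|\qquad\text{in }\{|x|>R,\ d\ne0\}.
\end{equation}
Note that \eqref{kato} uses only the two equations, the bound $P\ge\kappa I$ and
the first two properties in \eqref{basic}.

\begin{lem}\label{key}
Let $(U,P)$ and $(\tilde U,\tilde P)$ be centered sequences, and let
$d=U-\tilde U$. Suppose that there are numbers $\delta=\delta_\eps\ge0$, matrix
functions $G=G_\eps$ and a fixed $p>0$ such that
\begin{equation}\label{G}
P-\tilde P=\delta G\ \text{ and }\ |G|\le C(1+|x|)^p\ \text{ in }B_\rho,\qquad
G\to gM\ \text{ pointwise}.
\end{equation}
Here $M\ne0$ is a constant diagonal matrix with nonnegative entries, and
$g:\R^N\to\R$ is strictly increasing in the direction of some unit vector $\nu$.
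Then, for each fixed $R$ and all small $\eps$,
\begin{equation}\label{est}
\delta+\|d\|_R\le Ce^{-\sigma\rho}\|d\|_\rho.
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
We may enlarge $R$ so that $R\ge1$ and \eqref{kato} holds. For $|x|\ge1$, the
choice of $\sigma$ gives
$(-\Delta+\frac\kappa2)e^{\pm\sigma|x|}\ge\frac\kappa4e^{\pm\sigma|x|}$. By
\eqref{G}, the right-hand side of \eqref{kato} is at most
$\frac\kappa4C_0\delta e^{\sigma|x|}$ in $B_\rho$, for some constant $C_0$. Hence
\begin{equation}\label{barrier}
|d(x)|\le\|d\|_R\,e^{\sigma(R-|x|)}
+\big(C_0\delta+e^{-\sigma\rho}\|d\|_\rho\big)e^{\sigma|x|}
\qquad\text{in }B_\rho.
\end{equation}
Indeed, this is clear in $B_R$ and on $\partial B_\rho$, and by \eqref{kato} the
left side minus the right side has no positive maximum in between.

Put $K=\delta+\|d\|_R$ and suppose that \eqref{est} fails. Along a subsequence,
\[
K>0,\qquad e^{-\sigma\rho}\|d\|_\rho/K\to0,\qquad \delta/K\to t\in[0,1].
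\]
By \eqref{barrier}, \eqref{diff} and \eqref{G}, the functions $d/K$ and
$\Delta d/K$ are locally bounded. So a further subsequence of $d/K$ converges in
$C^1_{\rm loc}$ to some $\phi$, which satisfies
\begin{gather}
L\phi=-t\,gMW,\qquad |\phi|\le e^{\sigma(R-|x|)}+C_0te^{\sigma|x|},\label{lim1}\\
t+\|\phi\|_R=1,\qquad \nabla(\phi_1+\phi_2)(0)=0.\label{lim2}
\end{gather}
The equation holds in the sense of distributions, by dominated convergence.

Test it with $\chi(x/k)\,\partial_\nu W$, where $\chi\in C_c^\infty$ equals $1$
near $0$, and let $k\to\infty$. By $(w_1)$ and $L\partial_\nu W=0$, we have
$L\big(\chi(x/k)\partial_\nu W\big)=O(k^{-1}e^{-\sqrt\mu|x|})$. Since
$\sigma<\sqrt\mu$, we obtain
\[
t\int_{\R^N}g\;MW\cdot\partial_\nu W\,dx=0.
\]
The function $MW\cdot\partial_\nu W$ is negative where $x\cdot\nu>0$, and it is
odd under the reflection $x\mapsto x^*=x-2(x\cdot\nu)\nu$. The integral therefore
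equals
\[
\int_{\{x\cdot\nu>0\}}\big(g(x)-g(x^*)\big)\,MW\cdot\partial_\nu W\,dx<0,
\]
and so $t=0$. Now \eqref{lim1} shows that $L\phi=0$ and $\phi\in L^2$. By
\eqref{nondeg}, $\phi=0$. This contradicts $t+\|\phi\|_R=1$. \qed

\subsection{Proof of Theorem \ref{main}}

Take $z=0$. Put $p=\min\{p_1,p_2\}$ and $H(x)=|x|^p$, a strictly convex $C^1$
function. Let $M$ be the diagonal matrix whose $i$-th entry is $m_i$ if $p_i=p$,
and $0$ otherwise. By \eqref{hyp}, the partial derivatives of $V-HM$ are
$o(|x|^{p-1})$. The mean value theorem, applied to $V-HM$ one coordinate at a
time, shows that as $X,Y\to0$,
\begin{equation}\label{exp}
V(X)-V(Y)=M\int_0^1(X-Y)\cdot\nabla H\big(Y+s(X-Y)\big)\,ds
+o(1)\,(|X|+|Y|)^{p-1}|X-Y|.
\end{equation}

Suppose that $u_\eps\not\equiv v_\eps$ along a sequence $\eps\to0$. We pass to
subsequences freely. Consider the centered sequences
\begin{equation}\label{UP}
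(U,P)(x)=(u_\eps,V)(x_\eps+\eps x),\qquad
(\tilde U,\tilde P)(x)=(v_\eps,V)(y_\eps+\eps x).
\end{equation}
Since $\eps\rho\to0$, the points $x_\eps\pm\eps x$ and $y_\eps\pm\eps x$ tend to
$0$ uniformly for $x\in B_\rho$. Thus the terms $o(1)$ below are uniform in
$B_\rho$.

\medskip
\noindent\emph{Step 1. The points $x_\eps/\eps$ and $y_\eps/\eps$ are bounded.}

Suppose, say, that $\theta=\eps/|x_\eps|\to0$ and
$\nu_\eps=x_\eps/|x_\eps|\to\nu$. Since $W$ is even, $(U(-x),P(-x))$ is also a
centered sequence. With $\delta=\eps|x_\eps|^{p-1}$, formula \eqref{exp} gives
\[
\frac{P(x)-P(-x)}{\delta}
=M\int_{-1}^1x\cdot\nabla H(\nu_\eps+s\theta x)\,ds+o(1)(1+|x|)^p
\qquad\text{in }B_\rho.
\]
So \eqref{G} holds for this pair, with $g(x)=2p\,x\cdot\nu$. As $U$ is bounded,
Lemma \ref{key} yields $\eps^p\le\delta\le Ce^{-\sigma\rho}$, which is false for
small $\eps$.

\medskip
\noindent\emph{Step 2. Comparison of the two solutions.}

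Write $x_\eps-y_\eps=\eps h\nu_\eps$, with $h\ge0$ and new unit vectors
$\nu_\eps$. By Step 1, we may assume that $h\to h_0$, $\nu_\eps\to\nu$ and
$y_\eps/\eps\to b$. By \eqref{exp}, $P-\tilde P=\eps^ph\,G$ in $B_\rho$, where
\[
G(x)=M\int_0^1\nu_\eps\cdot\nabla H\Big(x+\frac{y_\eps}\eps+sh\nu_\eps\Big)ds
+o(1)(1+|x|)^{p-1}.
\]
Thus \eqref{G} holds with $\delta=\eps^ph$ and
$g(x)=\int_0^1\partial_\nu H(x+b+sh_0\nu)\,ds$. This function is strictly
increasing in the direction $\nu$, because $H$ is strictly convex. For
$d=U-\tilde U$ and each fixed $R$, Lemma \ref{key} gives
\begin{equation}\label{inner}
\eps^p\big(h+\|d\|_R\big)\le Ce^{-\sigma\rho}\|d\|_\rho.
\end{equation}

\medskip
\noindent\emph{Step 3. Conclusion.}

Let
\[
D(x)=(u_\eps-v_\eps)(x_\eps+\eps x)=U(x)-\tilde U(x+h\nu_\eps).
\]
Both terms on the right solve the equation with the same potential $P$. As $h$ is
bounded, both vanish at infinity uniformly in $\eps$. Hence, for a large fixed
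$R$, inequality \eqref{kato} holds for $D$ with right-hand side $0$, and the
maximum principle gives $\sup_{\R^N}|D|=\|D\|_R$. The gradient bound in
\eqref{basic} gives $\|D-d\|_\rho\le Ch$. Therefore
\begin{equation}\label{outer}
\|d\|_\rho+\sup_{\R^N}|D|\le 2\|D\|_R+Ch\le C\big(h+\|d\|_R\big).
\end{equation}
Since $e^{-\sigma\rho}=o(\eps^p)$, the estimates \eqref{inner} and \eqref{outer}
force $h+\|d\|_R=0$ for small $\eps$. Then $D\equiv0$ by \eqref{outer}, contrary
to $u_\eps\not\equiv v_\eps$. \qed

\section{Uniqueness of single peak solutions for ring-shaped potentials}

When $V$ is radial, composition with elements of $O(N)$, which may depend on
$\eps$, preserves both \eqref{sys} and \eqref{conv}. We again argue by
contradiction along a sequence $\eps\to0$, with the notation \eqref{UP}.

\medskip
\noindent\textbf{Proof of Theorem \ref{ring}.}
(i) Suppose that $T_\eps x_\eps=x_\eps$ and $u_\eps\circ T_\eps\ne u_\eps$, and
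take $v_\eps=u_\eps\circ T_\eps$. Then $y_\eps=x_\eps$ and $\tilde P=P$, so
Lemma \ref{key} applies with $\delta=0$ and, say, $G=x_1I$. It gives
\eqref{inner} with $h=0$ and $p=1$. Step 3 then shows that
$v_\eps\equiv u_\eps$, a contradiction.

(ii) Let $\nu=z/A$. After rotating both solutions, we have $x_\eps=(A+\xi)\nu$
and $y_\eps=(A+\eta)\nu$ with $\xi,\eta\to0$, and it suffices to prove that
$u_\eps\equiv v_\eps$. Define $p$ and $M$ as before, and let $H(s)=|s|^p$ on $\R$
and $r(X)=|X|-A$. As $X,Y\to z$, we have
$r(X)-r(Y)=\nu\cdot(X-Y)+o(|X-Y|)$. Hence \eqref{hypring} gives, in place of
\eqref{exp},
\[
\begin{split}
V(X)-V(Y)={}&M\,\nu\cdot(X-Y)\int_0^1H'\big(sr(X)+(1-s)r(Y)\big)\,ds\\
&+o(1)\,\big(|r(X)|+|r(Y)|\big)^{p-1}|X-Y|.
\end{split}
\]
Moreover, $r(x_\eps+\eps x)=\xi+\eps\,x\cdot\nu+o(\eps|x|)$ uniformly in
$B_\rho$, and likewise for $y_\eps$ and $\eta$.

If $\xi/\eps\to\pm\infty$, then $P(x)-P(-x)$ satisfies \eqref{G} with
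$\delta=\eps|\xi|^{p-1}\ge\eps^p$ and $g(x)=\pm2p\,x\cdot\nu$, which increases in
the direction $\pm\nu$. This is impossible, as in Step 1. So $\xi/\eps$ is
bounded, and so is $\eta/\eps$.

Exchanging the two solutions if necessary, we may assume that
$h=(\xi-\eta)/\eps\ge0$, $h\to h_0$ and $\eta/\eps\to b$. Then $P-\tilde P$
satisfies \eqref{G} with $\delta=\eps^ph$ and
$g(x)=\int_0^1H'(x\cdot\nu+b+sh_0)\,ds$, which is strictly increasing in the
direction $\nu$. Lemma \ref{key} gives \eqref{inner}, and Step 3 applies without
change. \qed

\appendix
\section{Appendix}

The non-degeneracy of $W$ is due to Dancer and Wei \cite{DW}. For completeness we
include the reduction to the scalar case, which follows their diagonalization.

\medskip
\noindent\textbf{Proof of \eqref{nondeg}.}
The equation gives $\phi\in H^2$. Write $W=Qc$, where
$Q(x)=\sqrt\mu\,w(\sqrt\mu\,x)$ and $c=(\sqrt{\gamma_1},\sqrt{\gamma_2})$, so
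that $f'(W)=Q^2f'(c)$. From
\[
a_1\gamma_1+\beta\gamma_2=\beta\gamma_1+a_2\gamma_2=1
\]
we get $f(c)=c$, and hence $f'(c)c=3c$ by homogeneity. Taking the trace, we find
that the other eigenvalue of the symmetric matrix $f'(c)$ is
\[
\lambda=3-2\beta(\gamma_1+\gamma_2)<3-2(a_1\gamma_1+\beta\gamma_2)=1.
\]
The component $\psi$ of $\phi$ orthogonal to $c$ solves
$(-\Delta+\mu-Q^2)\psi+(1-\lambda)Q^2\psi=0$. The operator $-\Delta+\mu-Q^2$ is
nonnegative, because it annihilates the positive function $Q$. Testing with
$\psi$ therefore gives $\psi=0$.

The component of $\phi$ along $c$ lies in the kernel of $-\Delta+\mu-3Q^2$. By
$(w_2)$, $\phi=(b\cdot\nabla Q)c$ for some $b\in\R^N$, and the condition at the
origin becomes $D^2w(0)b=0$. Now $D^2w(0)=N^{-1}\big(w(0)-w(0)^3\big)I$, and
$w(0)=\max w>1$ since $\int w^4=\int(|\nabla w|^2+w^2)>\int w^2$. Hence $b=0$.
\qed

\end{document}
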